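# Partitions into odd induced subgraphs: an exact solution of Scott's problem for large graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott proved in 2001 that the vertex set of every connected graph of even order $n$ can be partitioned into sets inducing subgraphs with all degrees odd. He showed that $O(n/\sqrt{\log\log n})$ sets suffice, and conjectured that the worst case needs $(1+o(1))c\sqrt n$ sets for some constant $c$. We prove the conjecture with $c=\sqrt2$. In fact, for every sufficiently large even $n$, the worst case needs exactly $\lfloor(1+\sqrt{8n-15})/2\rfloor$ sets. The proof builds on the prescribed-parity perfect forests of Gutin and Yeo.

## 1. Introduction

Graphs are finite and simple. A graph is *odd* if all its degrees are odd. Let $\chi_{\rm odd}(G)$ be the least number of sets in a partition of $V(G)$ into sets inducing odd subgraphs. Scott [9] proved that such a partition exists if and only if every component of $G$ has even order. For even $n$, put
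$$p(n)=\max\{\chi_{\rm odd}(G): G\text{ connected of order }n\}.$$

**Previous results.** The corresponding problem for even degrees is settled by Gallai's theorem [7, Problem 5.17]: the vertex set of every graph splits into two sets, each inducing a subgraph with all degrees even. For odd degrees, Scott [9] proved
$$(1+o(1))\sqrt{2n}\ \le\ p(n)\ =\ O\!\left(\frac{n}{\sqrt{\log\log n}}\right).$$
The lower bound comes from complete graphs with every edge subdivided once. Scott conjectured that $p(n)=(1+o(1))c\sqrt n$ for some constant $c$, and asked in particular about bipartite graphs; see also [2, Conjecture 3 and the discussion after it].

To our knowledge, the general upper bound has not been improved. Belmonte, Harutyunyan, Köhler and Melissinos [2] proved $\chi_{\rm odd}\le\frac32\sqrt n+1$ for graphs of girth at least seven, and $\chi_{\rm odd}\le2\Delta-1$ for graphs of maximum degree $\Delta$. Bounds for planar graphs, subcubic graphs and graphs of bounded treewidth appear in [1, 3].

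There has been much more progress on finding a single odd induced subgraph. Ferber and Krivelevich [4] found one of linear order in every graph without isolated vertices, and Zeng [10] improved the bound to $n/5$. These results cannot simply be iterated, because deleting an odd subgraph may leave components of odd order.

**New results.**

**Theorem 1.** *For every sufficiently large even $n$,*
$$p(n)=\max\left\{k:\binom k2+2\le n\right\}=\left\lfloor\frac{1+\sqrt{8n-15}}2\right\rfloor .$$
*The maximum is attained by a bipartite graph.*

We deduce this from a result for arbitrary prescribed parities. A *labelled graph* is a pair $(G,f)$ with $f:V(G)\to\mathbb F_2$. We write $f(A)=\sum_{v\in A}f(v)$ and use the following terms.

- A set $S$ is *$f$-good*, or just *good*, if $|N(v)\cap S|\equiv f(v)\pmod 2$ for every $v\in S$.
- A vertex colouring is *good* if every colour class is good.
- A set $W$ is *feasible* if every component of $G[W]$ has $f$-sum zero. The labelled graph is *feasible* if $V(G)$ is.

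By the handshake lemma, every disjoint union of good sets is feasible. Conversely, every feasible labelled graph has a good colouring (Lemma 3 below). Let $\chi(G,f)$ be the least number of colours in one. Thus $\chi_{\rm odd}(G)=\chi(G,f)$ for $f\equiv1$.

A *frame of order $h$* in $(G,f)$ consists of a set $H$ of $h$ vertices and, for each pair $\{x,x'\}\subseteq H$, a vertex $y_{xx'}\notin H$ with
$$N(y_{xx'})=\{x,x'\},\qquad f(y_{xx'})=1.$$
Edges inside $H$ are allowed. A frame has $\binom{h+1}2$ vertices. Its *remainder* is the subgraph induced by the other vertices of $G$.

**Theorem 2.** *There is $k_0$ such that, for all $k\ge k_0$, every feasible labelled graph with $\chi(G,f)\ge k$ has at least $\binom k2+1$ vertices. Equality holds precisely for the feasible labelled graphs consisting of a frame of order $k-1$ and one further vertex, which has label $0$ and is adjacent to all of $H$.*

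**Method.** Gutin and Yeo [6] generalised Scott's perfect forests to arbitrary prescribed parities. Their key observation is that a smallest subgraph with prescribed degree parities consists of induced trees. Arbitrary parities let us split a critical graph at cut vertices, and a variant of the minimality argument (Lemma 4) gives the exact bound at the end.

Between these steps we show that a critical graph is highly connected apart from an independent set of vertices of small degree. It follows that either a large colour class can be deleted without destroying feasibility, or almost the whole graph is a frame.

For a set $A$, we write $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$, and $\mathbf 1_A$ for the indicator function of $A$. We abbreviate $A\cup\{v\}$ to $A+v$.

## 2. Parity tools

A *$g$-parity subgraph* of a graph $J$ is a spanning subgraph in which each vertex $v$ has degree congruent to $g(v)$ modulo 2.

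**Lemma 3** (Gutin and Yeo [6, Section 2]). *Let $J$ be connected and $g(V(J))=0$. Then $J$ has a $g$-parity subgraph. In one with the fewest edges, every component is an induced tree of $J$, so its vertex set is $g$-good.*

*Proof.* Pair up the vertices labelled 1, join each pair by a path, and add the edge sets of the paths modulo 2. This gives a $g$-parity subgraph. A smallest one has no cycle. If an edge of $J$ outside it joined two vertices of one component, replacing the path between them by that edge would give a smaller one. ∎

The next lemma treats two labellings at once and makes no assumption on their sums.

**Lemma 4.** *Let $J$ be connected and let $g\ne g'$ be labellings of $J$. There is a $g'$-good set $S$, possibly empty, such that $V(J)\setminus S$ can be partitioned into $g$-good sets.*

*Proof.* If $g(V(J))=0$, take $S=\emptyset$ and use Lemma 3. Otherwise let $D=\{v:g(v)\ne g'(v)\}$. Choose $v\in D$ and a $(g+\mathbf 1_{\{v\}})$-parity subgraph $F$ so that $|E(F)|$ is smallest over all such pairs $(v,F)$. By Lemma 3, the components of $F$ are induced trees.

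Let $S$ be the vertex set of the component containing $v$. If $S$ contained another vertex $v'\in D$, deleting the edges of the $v$–$v'$ path in $F$ would give a smaller $(g+\mathbf 1_{\{v'\}})$-parity subgraph. Hence $S\cap D=\{v\}$. So $g+\mathbf 1_{\{v\}}$ agrees with $g'$ on $S$ and with $g$ outside $S$. ∎

Guo, Gutin, Hao, Shi, Zhang and Zhou [5] proved the next lemma with $2m/11$ in place of $m/10$. For completeness we prove the weaker form, using arguments of Scott [8] and Zeng [10].

**Lemma 5.** *Every labelled graph $(J,g)$ with $m$ vertices and no isolated vertex has a good set of size at least $m/10$.*

*Proof.* Let $m_i$ vertices have label $i$. Gallai's theorem, applied to the vertices labelled 0, gives a good set of size at least $m_0/2$. Since $\max\{m_0/2,m_1/8\}\ge m/10$, it suffices to find one of size at least $m_1/8$.

Split $V(J)$ into two sides so that every vertex has a neighbour on the other side. One side contains a set $Q$ of at least $m_1/2$ vertices labelled 1. Let $D$ be a minimal subset of the other side dominating $Q$. For each $d\in D$ there is $q_d\in Q$ whose only neighbour in $D$ is $d$.

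For $D'\subseteq D$, let $Q'$ consist of the vertices of $Q$ with an odd number of neighbours in $D'$. By averaging, we can choose $D'$ with $|Q'|\ge|Q|/2$. For each $d\in D'$ with $|N(d)\cap Q'|\not\equiv g(d)$, delete $q_d$ from $Q'$, and call the resulting set $Q''$. Then $W=D'\cup Q''$ has size at least $|Q'|\ge m_1/4$. Every $v\in W$ has $g(v)$ neighbours, modulo 2, in the part of $\{D',Q''\}$ not containing $v$.

By Gallai's theorem, split $W$ into sets $W_0,W_1$ inducing subgraphs with all degrees even. Put $S_i=(W_i\cap D')\cup(W_{1-i}\cap Q'')$ for $i=0,1$. If $v\in S_i$, then $S_i$ is the symmetric difference of the part of $\{W_0,W_1\}$ containing $v$ and the part of $\{D',Q''\}$ not containing $v$. Thus $|N(v)\cap S_i|\equiv g(v)$. So $S_0$ and $S_1$ are good sets partitioning $W$, and one has size at least $m_1/8$. ∎

We also use the following fact.

**Trimming.** *Let $t\ge1$. A graph with at least $t$ vertices and no isolated vertex has an induced subgraph with no isolated vertex whose order lies in $[t,t+2)$.*

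To see this, take a spanning forest of nontrivial stars. While at least $t+2$ vertices remain, delete either a leaf of a star with at least two leaves, or a whole two-vertex star.

## 3. Colouring a graph with a frame

Call a coloured vertex $v$ *satisfied* if the number of its neighbours with the same colour is congruent to $f(v)$ modulo 2.

**Lemma 6.** *Let $(G,f)$ be feasible, with a frame on $H$ and remainder $R$. Suppose that $H\cup V(R)$ is coloured so that the vertices of $H$ have distinct colours and every vertex of $R$ is satisfied. Then the colouring extends to a good colouring of $G$ with no further colours.*

*Proof.* Give each $y_{xx'}$ the colour of one of its two neighbours. All unsatisfied vertices now lie in $H$. Their number is even, by the handshake lemma and $f(V(G))=0$. Pair them up. For each pair $\{x,x'\}$, switch $y_{xx'}$ to the colour of its other neighbour. This makes $x$ and $x'$ satisfied and changes the status of no other vertex. ∎

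**Lemma 7.** *Let $(G,f)$ be connected and feasible, with a frame of order $h\ge1$. Suppose every component $J$ of the remainder satisfies $|V(J)|\,2^{|V(J)|}\le h$. Then $\chi(G,f)\le h+1$.*

*Proof.* Give each $x\in H$ its own colour $c_x$, and let $c_*$ be one more colour. By Lemma 6, it suffices to colour each component $J$ of the remainder so that its vertices are satisfied. Different components do not interact.

By the pigeonhole principle, there is a set $H_J\subseteq H$ of $|V(J)|$ vertices that all have the same neighbourhood $A$ in $V(J)$. Put $g=f+\mathbf 1_A$ on $V(J)$. Define a colour $c$ and a labelling $g'$ of $J$ as follows.

- If $A\neq\emptyset$, let $c=c_*$ and $g'=f$.
- If $A=\emptyset$, use connectivity to choose $x\in H$ with a neighbour in $J$. Then $x\notin H_J$. Let $c=c_x$ and $g'=f+\mathbf 1_{N(x)}$.

In both cases $g\ne g'$. Lemma 4 partitions $V(J)$ into a $g'$-good set and at most $|V(J)|$ sets that are $g$-good. Give the first set colour $c$, and give the other sets the colours of distinct vertices of $H_J$. In $g$ and $g'$, the added indicator accounts exactly for a same-coloured neighbour in $H$. Hence every vertex of $J$ is satisfied. ∎

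## 4. The structure of critical graphs

Let $P(n)$ be the maximum of $\chi(G,f)$ over feasible labelled graphs with at most $n$ vertices, with $P(0)=0$.

In a feasible labelled graph, call $S$ *removable* if $S$ is good and $V(G)\setminus S$ is feasible. In that case
$$\chi(G,f)\le1+\chi(G-S,f).$$
A good set has $f$-sum zero, so **a good set $S$ is removable whenever $G-S$ is connected**.

**Proposition 8.** *For each fixed $B\ge0$, the following holds for all sufficiently large $n$. Let $(G,f)$ be a feasible labelled graph of order $n$, and put $s=\sqrt{2n}$ and $k=\chi(G,f)$. Suppose that*

- *(i) $P(n-1)\le k-1$;*
- *(ii) $P(\lfloor n/2\rfloor+1)\le k-1-s/4$;*
- *(iii) every removable set has fewer than $s+B$ vertices.*

*Then $(G,f)$ has a frame of order at least $k-1$.*

The proof occupies the rest of this section. Asymptotic notation refers to $n\to\infty$ with $B$ fixed. All estimates are uniform over the labelled graphs satisfying (i)–(iii), and over the vertices and sets chosen in them.

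### 4.1. Connectivity

The graph $G$ is connected, since otherwise (i) would let us colour each component with $k-1$ colours.

Suppose $v$ is a cut vertex. Write $G=G_1\cup G_2$, where $G_1,G_2$ are smaller connected induced subgraphs sharing only $v$. Let $f_i$ agree with $f$ on $G_i-v$, and choose $f_i(v)$ so that $f_i(V(G_i))=0$. Then $f_1(v)+f_2(v)=f(v)$. By (i), both $(G_i,f_i)$ have good $(k-1)$-colourings. After permuting colours so that they agree at $v$, their union is a good $(k-1)$-colouring of $G$, a contradiction. (This splitting also appears in [6, Section 6].)

Thus $G$ is 2-connected, and in particular has minimum degree at least 2.

Call a set $A$ *thin* if $|A|\le n/2+1$ and $|N(A)|\le s/4$.

**Claim 1.** *A thin set contains no nonempty removable set.*

*Proof.* Suppose $A$ is thin and $S\subseteq A$ is nonempty and removable. By (i), $G-S$ has a good colouring from a palette of $k-1$ colours. Call a colour *free* if it does not appear on $N(A)$. At least $k-1-s/4$ colours are free.

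If $C$ is the class of a free colour, there are no edges between $C\setminus A$ and $A$. Hence both $C\cap A$ and $C\setminus A$ are good.

Let $W$ be the union of $S$ and the sets $C\cap A$ over all free colours. It is a disjoint union of good sets, so it is feasible. By (ii), $G[W]$ has a good colouring using only free colours. Use this colouring on $W$ and keep the old colouring elsewhere. No vertex outside $W$ with a free colour has a neighbour in $W$. We obtain a good $(k-1)$-colouring of $G$, a contradiction. ∎

By 2-connectivity, any vertex labelled 0 forms a removable set. So $f\equiv1$ on every thin set. The two ends of an edge inside a thin set therefore form a good set, and Claim 1 gives:
$$\text{if an edge $uv$ lies inside a thin set, then $G-\{u,v\}$ is disconnected.}\tag{1}$$

**Claim 2.** *If $|A|\le n/2$ and $|N(A)|\le s/4$, then $A$ is independent.*

*Proof.* Suppose not. Choose such a set $A$, an edge $uv$ inside $A$, and a component of $G-\{u,v\}$ with vertex set $D$, so that $|D|$ is as small as possible. By (1), $|D|\le n/2$.

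If $D=\{w\}$, then $N(w)=\{u,v\}$, so $A+w$ is thin. But $w$ is a leaf of the connected graph $G-u$, so $G-\{u,w\}$ is connected. This contradicts (1).

Otherwise $D$ contains an edge $ab$. Since $|N(D)|\le2$, the set $D$ satisfies the hypotheses of the claim, and $G-\{a,b\}$ is disconnected by (1). The graph $G-D$ is connected because $uv$ is an edge. So some component of $G-\{a,b\}$ lies inside $D\setminus\{a,b\}$, contradicting the choice of $D$. ∎

Put
$$\kappa=s/8,\qquad Y=\{v:d(v)\le\kappa\},\qquad X=V(G)\setminus Y.$$
Applying the above to sets of one or two vertices shows that **$Y$ is independent and $f\equiv1$ on $Y$**.

Suppose $|Z|\le\kappa$. By Claim 2, each component of $G-Z$ with at most $n/2$ vertices is a single vertex. That vertex has degree at most $\kappa$, so it lies in $Y$. At most one component is larger. Hence:
$$\text{if $|Z|\le\kappa$, then $X\setminus Z$ lies in one component of $G-Z$.}\tag{2}$$

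Call a set $Z$ *safe* if no $y\in Y$ has $N(y)\subseteq Z$. Single vertices are safe, and subsets of safe sets are safe. Adding vertices of $Y$ to a safe set keeps it safe.

If $Z$ is safe, every vertex of $Y$ has a neighbour in $X\setminus Z$. So $G-Z$ is connected provided $X\setminus Z$ lies in one of its components. In particular:
$$\text{if $Z$ is safe and $|Z|\le\kappa$, then $G-Z$ is connected.}\tag{3}$$

Random sampling lets us handle larger safe sets.

**Claim 3.** *Fix $K\ge1$ and $0<\varepsilon<1$. Let $I,U$ be disjoint sets such that $I\cup U$ is safe, $|I|\le\kappa/2$ and $|U|\le Ks$. Form $U'$ by including each vertex of $U$ independently with probability $1-\varepsilon$. With probability $1-o(1)$, every good subset of $I\cup U'$ is removable.*

*Proof.* Let $x,x'\in X$ be distinct and nonadjacent. By (2) and Menger's theorem, they are joined by more than $\kappa$ internally disjoint paths. At most $\kappa/2$ of these have an internal vertex in $I$. At most $s/32=\kappa/4$ have more than $32K$ internal vertices in $U$.

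At least $\kappa/4$ paths remain. Their interiors avoid $U'$ independently, each with probability at least $\varepsilon^{32K}$. So with probability at least
$$1-n^2(1-\varepsilon^{32K})^{\kappa/4}=1-o(1),$$
every two vertices of $X$ are joined by a path whose interior avoids $I\cup U'$. In this event, for every $S\subseteq I\cup U'$, the set $X\setminus S$ lies in one component of $G-S$. Since $S$ is safe, $G-S$ is connected. ∎

### 4.2. There are few vertices of large degree

**Claim 4.** *If $W$ is safe and $G[W]$ has no isolated vertex, then $|W|<20s$.*

*Proof.* Otherwise, by trimming, assume $20s\le|W|<20s+2$. Apply Claim 3 with $I=\emptyset$, $U=W$ and $\varepsilon=1/10$. The number of non-isolated vertices of $G[U']$ is at most $|W|$ and has expectation at least $0.81|W|$. So in some outcome this number is at least $0.8|W|\ge16s$ and every good subset of $U'$ is removable. Lemma 5 gives a removable set of size at least $1.6s$, contradicting (iii). ∎

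We will use the next claim twice.

**Claim 5.** *Let $F$ be an induced subgraph of $G$ such that every vertex of $Y$ with a neighbour in $F$ belongs to $F$. Let $A\subseteq X\setminus V(F)$ be safe, and let $t>0$. Suppose that $|W|<t$ whenever $W\subseteq V(F)$, the set $A\cup W$ is safe, and $G[W]$ has no isolated vertex. Then:*

- *(a) If $M$ is a matching in $F$ and $A+u$ is safe for every $u\in V(M)$, then $M$ has fewer than $t$ edges.*
- *(b) If $C$ is a vertex cover of $F$, $z\in V(F)$, and $A+z$ is safe, then $d_F(z)<2|C|+t$.*

*Proof.* (a) Choose a maximal $I\subseteq V(M)$ such that $A\cup I$ is safe, and let $j=|V(M)\setminus I|$. For each $u\in V(M)\setminus I$ there is $y_u\in Y$ with
$$N(y_u)\setminus(A\cup I)=\{u\}.$$
These $j$ vertices are distinct and lie in $F$. Each has a neighbour in $I$, because $A+u$ is safe.

Let $W$ be the set of non-isolated vertices in the graph induced by $I$ and the vertices $y_u$. Then $A\cup W$ is safe, and $W$ contains the $j$ vertices $y_u\in Y$. At least $|M|-j$ edges of $M$ lie inside $I$, and each has an end in $X$. Therefore $|M|\le|W|<t$.

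(b) Let $Q=N_F(z)\setminus C$. Suppose $y\in Y$ has $N(y)\subseteq A\cup Q\cup\{z\}$. Since $A+z$ is safe, $y$ has a neighbour in $Q$. Thus $y\in V(F)$, and so $y\in C$.

Delete from $Q$ one neighbour of each such $y$. The resulting set $Q_0$ has size at least $d_F(z)-2|C|$, and $A\cup Q_0\cup\{z\}$ is safe. Either $Q_0$ is empty or $G[Q_0+z]$ has no isolated vertex. In both cases $|Q_0|<t$. ∎

By Claim 4, we can apply Claim 5 with $F=G$, $A=\emptyset$ and $t=20s$. By (a), the vertices of a maximal matching form a vertex cover of size less than $40s$. By (b), the maximum degree is less than $100s$. Since every vertex of $X$ has degree greater than $s/8$, we obtain
$$\Delta(G)<100s,\qquad |E(G)|=O(s^2),\qquad |X|=O(s).\tag{4}$$

### 4.3. Finding a frame

Let $Y'\subseteq Y$ be the set of vertices of degree at most $s^{1/4}$. By (4),
$$|Y'|=n-O(s^{7/4})=(1/2-o(1))s^2.$$
For $x\in X$, put $w(x)=|N(x)\cap Y'|$. For $I\subseteq X$, let $Q(I)$ be the set of vertices of $Y'$ with exactly one neighbour in $I$.

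**Claim 6.** *For each fixed $t$, every safe $I\subseteq X$ with $|I|\le t$ satisfies $|Q(I)|\le(1+o(1))s$. In particular, $w(x)\le(1+o(1))s$ for all $x\in X$.*

*Proof.* Fix $0<\varepsilon<1/2$. The set $I\cup Q(I)$ is safe, and $|Q(I)|\le100ts$. Apply Claim 3 with $U=Q(I)$. Since $\mathbb E|U'|=(1-\varepsilon)|U|$, there is an outcome in which $|U'|\ge(1-2\varepsilon)|Q(I)|$ and every good subset of $I\cup U'$ is removable.

Let $I'$ consist of the vertices of $I$ with a neighbour in $U'$. In $G[I'\cup U']$, every vertex of $U'$ has degree 1 and label 1. For each $x\in I'$ whose degree in this graph has the wrong parity, delete one of its neighbours in $U'$. This affects no other degree. The result is a good set of size at least $|U'|$.

By (iii), $(1-2\varepsilon)|Q(I)|<s+B$ for large $n$. Since $\varepsilon$ was arbitrary, the claim follows. ∎

**Claim 7.** *For each fixed $\varepsilon>0$, the set $X_\varepsilon=\{x\in X:w(x)\ge\varepsilon s\}$ has size at most $(1+o(1))s$.*

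*Proof.* Call two vertices of $X$ *close* if they have more than $s^{1/2}$ common neighbours in $Y'$. Each $x$ is close to at most $w(x)s^{1/4}/s^{1/2}=O(s^{3/4})$ vertices.

Let $I$ be a maximal subset of $X_\varepsilon$ that is safe and contains no close pair. Put $t=\lceil2/\varepsilon\rceil$. A $t$-element subset $I_0$ of $I$ would satisfy
$$|Q(I_0)|\ge t\varepsilon s-t^2s^{1/2}\ge(2-o(1))s,$$
contrary to Claim 6. So $|I|<t$.

Let $x\in X_\varepsilon\setminus I$ be close to no member of $I$. By maximality, $I+x$ is not safe, so some $y_x\in Y$ has $N(y_x)\setminus I=\{x\}$. The vertices $y_x$ are distinct. Each has degree between $2$ and $t$, so it lies in $Y'$ and has a neighbour in $I$. At most $t^2s^{1/2}$ vertices of $Y'$ have two or more neighbours in $I$. Hence
$$|X_\varepsilon|\le|Q(I)|+O(s^{3/4})\le(1+o(1))s.\qquad∎$$

For every fixed $\varepsilon>0$, Claims 6 and 7 give
$$\sum_{y\in Y'}d(y)=\sum_{x\in X}w(x)\le(1+o(1))s^2+\varepsilon s|X|.$$
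Since $|X|=O(s)$ and $\varepsilon$ is arbitrary, the sum is at most $(1+o(1))s^2=2|Y'|+o(s^2)$. All degrees are at least 2, so all but $o(s^2)$ vertices of $Y'$ have degree exactly 2.

For $x\in X$, let $w_2(x)\le w(x)$ be the number of neighbours of $x$ of degree 2. We have shown that $\sum_{x\in X}w_2(x)=(1-o(1))s^2$. Define
$$H=\{x\in X:w_2(x)\ge2s/3\},\qquad h=|H|.$$
For fixed $0<\varepsilon<2/3$ we have $H\subseteq X_\varepsilon$, so $h\le(1+o(1))s$. Moreover,
$$
\begin{aligned}
(1-o(1))s^2&\le h(1+o(1))s+(|X_\varepsilon|-h)\frac{2s}3+\varepsilon s|X|\\
&\le\frac{hs}3+\frac{2s^2}3+o(s^2)+\varepsilon s|X|.
\end{aligned}
$$
Again $\varepsilon$ is arbitrary, so
$$h=(1+o(1))s.\tag{5}$$

A pair of distinct vertices $x,x'\in X$ is safe exactly when they have no common neighbour of degree 2. For such a pair, Claim 6 gives
$$w_2(x)+w_2(x')\le|Q(\{x,x'\})|\le(1+o(1))s.\tag{6}$$
By the definition of $H$, no pair in $H$ is safe. Choosing a common neighbour $y_{xx'}$ of degree 2 for each pair gives a **frame of order $h$**. Let $R$ be its remainder.

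We also need the following fact:
$$\text{for each $z\in V(R)$, the pair $\{x,z\}$ is safe for all but $o(s)$ vertices $x\in H$.}\tag{7}$$
This is immediate for $z\in Y$. For $z\in X\setminus H$, the number of exceptions is at most $w_2(z)<2s/3<h$. So $\{x,z\}$ is safe for some $x\in H$. Since $w_2(x)\ge h-1$, equations (5) and (6) give $w_2(z)=o(s)$, proving (7).

### 4.4. The remainder has a bounded number of edges

Put
$$b=\max\{1,\ \lceil s+B\rceil-h+1\}.$$
Then $h-1+b\ge s+B$, and $b=o(s)$ by (5). For $x\in H$, let $f_x=f+\mathbf 1_{N(x)}$.

**Claim 8.** *Let $x\in H$. Suppose $T\subseteq V(R)$ is $f_x$-good, $T+x$ is safe, and $|T|\le\kappa-1$. Then $|T|<b$.*

*Proof.* By (3), the graph $G-(T+x)$ is connected. The $h-1$ vertices $y_{xx'}$, for $x'\in H\setminus\{x\}$, are leaves of this graph, attached to vertices of $H$. Deleting any of them keeps it connected.

Form $S$ by adding to $T+x$ either all of these leaves or all but one, so that $|N(x)\cap S|\equiv f(x)$. Each added leaf has label 1 and degree 1 in $G[S]$. Each $v\in T$ has degree congruent to $f_x(v)+\mathbf 1_{N(x)}(v)=f(v)$ in $G[S]$. Thus $S$ is good, and hence removable. By (iii),
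$$|T|+h-1\le|S|<s+B\le h-1+b.\qquad∎$$

For every $x\in H$, the hypotheses of Claim 5 hold with $F=R$, $A=\{x\}$ and $t=10b$. The condition on $F$ holds because $H\subseteq X$ and the other frame vertices have no neighbour in $R$. For the remaining condition, suppose $W\subseteq V(R)$ has size at least $10b$, the set $W+x$ is safe, and $G[W]$ has no isolated vertex. Trim $W$ so that $10b\le|W|<10b+2\le\kappa-1$. Lemma 5 gives an $f_x$-good subset of size at least $b$, contradicting Claim 8.

Let $M$ be a maximal matching of $R$. By (5), (7) and averaging, there is $x\in H$ such that, for at least half of the edges $uv\in M$, both $\{x,u\}$ and $\{x,v\}$ are safe. Claim 5(a) gives $|M|<20b$, so $R$ has a vertex cover of size less than $40b$.

By (7), every vertex of $R$ forms a safe pair with some $x\in H$. Claim 5(b) therefore shows that all degrees in $R$ are less than $90b$. Hence
$$|E(R)|\le3600b^2.\tag{8}$$

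Next consider the isolated vertices of $R$ that lie in $Y$. Each has at least two neighbours in $H$. No $x\in H$ is adjacent to $b$ of them, since these would form an independent set $T$ with $f_x\equiv0$ on $T$ and $T+x$ safe, contrary to Claim 8. So there are at most $bh/2$ such vertices. Using (4), (8) and $b=o(s)$, we get
$$|V(R)|\le\frac{bh}2+7200b^2+|X|\le\left(\frac12+o(1)\right)bs+O(s).\tag{9}$$

On the other hand, if $b>1$ then $s-h>b-B-2$, and so
$$|V(R)|=\frac{s^2}2-\binom{h+1}2=\frac{(s-h)(s+h)}2-\frac h2\ge(1-o(1))bs-O(s).\tag{10}$$
Comparing (9) and (10) gives $b=O(1)$.

By (8), the components of $R$ have bounded order, while $h\to\infty$. Lemma 7 now gives $k\le h+1$. This proves Proposition 8. ∎

## 5. Proofs of the theorems

For $k\ge1$, let $\mu(k)$ be the least order of a feasible labelled graph with $\chi(G,f)\ge k$.

### 5.1. The construction

Let $k\ge3$. Take a frame of order $k-1$, with arbitrary edges inside $H$. Add a vertex $z$ with label 0, adjacent to all of $H$. Label $H$ in any way that makes the sum of all labels zero.

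In a good colouring, any two vertices $x,x'\in H$ have different colours. Otherwise $y_{xx'}$ would have zero or two neighbours of its own colour. The vertex $z$ cannot share a colour with a vertex of $H$, since it would then have exactly one neighbour of its own colour. So at least $k$ colours are needed, and
$$\mu(k)\le\binom k2+1.\tag{11}$$
In particular, $P(n)\ge\lfloor\sqrt{2n}\rfloor$ for $n\ge5$.

### 5.2. A bound with constant error

**Lemma 9.** $P(n)=\sqrt{2n}+O(1)$.

*Proof.* Only the upper bound remains. Suppose $P(n)-\sqrt{2n}$ is unbounded above. Then there are arbitrarily large $n$ at which it exceeds both 1 and all its earlier values. For such an $n$, put $s=\sqrt{2n}$ and $k=P(n)$. Then $k>s+1$, and
$$P(m)<k-s+\sqrt{2m}\qquad(0\le m<n).\tag{12}$$

Choose $(G,f)$ attaining $P(n)$. By (12), $P(n-1)<k$, so $G$ has exactly $n$ vertices and hypothesis (i) of Proposition 8 holds. Hypothesis (ii) follows from (12) for large $n$, because $1/\sqrt2<3/4$.

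Suppose a removable set $S$ has $|S|\ge s$. Then $m=n-|S|$ satisfies $2m\le s^2-2s<(s-1)^2$. So (12) gives $P(m)<k-1$, contradicting $k\le1+P(m)$. Thus (iii) holds with $B=0$.

Proposition 8 gives a frame of order $h\ge k-1>s$. It has $\binom{h+1}2>n$ vertices, a contradiction. ∎

### 5.3. Proof of Theorem 2

Fix $B\ge0$ such that $P(m)\le\sqrt{2m}+B$ for all $m$. Let $k$ be large, and let $(G,f)$ be any feasible labelled graph of order $n=\mu(k)$ with $\chi(G,f)\ge k$. Note that $n\ge k$, and put $s=\sqrt{2n}$.

By minimality, $G$ is connected and $P(n-1)\le k-1$. Every colour class of a good colouring is removable, so $P(n)\le P(n-1)+1$. It follows that $\chi(G,f)=P(n)=k$. Hypothesis (i) of Proposition 8 holds, and (ii) holds for large $k$ by Lemma 9.

Define
$$\delta(k)=\binom k2+1-\mu(k).$$
By (11), this is a nonnegative integer. There are two cases.

**Case 1: some removable set has at least $k$ vertices.** Deleting it leaves a feasible labelled graph that needs at least $k-1$ colours. Hence $\mu(k-1)\le\mu(k)-k$, which is equivalent to
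$$\delta(k)\le\delta(k-1)-1.$$

**Case 2: every removable set has fewer than $k$ vertices.** Since $k\le s+B$, hypothesis (iii) holds. Proposition 8 gives a frame of order $h\ge k-1$. If $h\ge k$, then $n\ge\binom{k+1}2$, contradicting (11). So $h=k-1$, and the frame has $\binom k2$ vertices.

The remainder is nonempty, since otherwise Lemma 6 would give a good $(k-1)$-colouring. By (11), it consists of a single vertex $z$. Hence $\delta(k)=0$.

Give the vertices of $H$ distinct colours. If $f(z)=1$, give $z$ the colour of one of its neighbours in $H$. If $f(z)=0$ and $z$ has a non-neighbour in $H$, give $z$ the colour of that non-neighbour. In either situation, Lemma 6 gives a good $(k-1)$-colouring, which is impossible. Therefore $f(z)=0$ and $z$ is adjacent to all of $H$.

Together, the two cases show that
$$0\le\delta(k)\le\max\{\delta(k-1)-1,\,0\}$$
for all large $k$. Hence $\delta(k)=0$ for all sufficiently large $k$, which is the claimed bound.

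Once $\delta(k-1)=\delta(k)=0$, Case 1 cannot occur. So every labelled graph attaining equality falls under Case 2 and has the stated form. The converse was shown in Section 5.1. ∎

### 5.4. Proof of Theorem 1

Let $n$ be large and even, and let $k$ be the largest integer with $\binom k2+2\le n$. Solving the quadratic inequality gives $k=\lfloor(1+\sqrt{8n-15})/2\rfloor$.

Suppose a connected graph of order $n$ has $\chi_{\rm odd}\ge k+1$. Apply Theorem 2 with $f\equiv1$. No vertex has label 0, so equality is excluded, and $n\ge\binom{k+1}2+2$. This contradicts the choice of $k$. Thus $p(n)\le k$.

For the lower bound, subdivide every edge of $K_{k-1}$ once, and let $H$ be the set of original vertices. Add a vertex $z$ adjacent to all of $H$, and a leaf $z'$ adjacent to $z$. Finally, attach $n-\binom k2-2$ further leaves to one vertex of $H$. The resulting graph is connected, bipartite and of order $n$.

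In any partition into odd induced subgraphs, the subdivision vertices force the vertices of $H$ into $k-1$ different parts. The leaf $z'$ lies in the same part as $z$. If that part contained a vertex of $H$, then $z$ would have degree 2 in it. So at least $k$ parts are needed, and $p(n)=k$. ∎

**Remark.** We have not estimated the thresholds in Theorems 1 and 2. Our proof does not decide whether the formula in Theorem 1 holds for every even $n$.
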